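\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Stab}{Stab}

\newtheorem*{mainthm}{Theorem 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}

\title[Hierarchies via Gate Projections]{Hierarchies for Relatively Hyperbolic Virtually Special Groups via Gate Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{cube complexes, hierarchies, virtually special groups, relative hyperbolicity}

\begin{document}

\begin{abstract}
Einstein proved that a relatively hyperbolic virtually compact special group virtually has a quasiconvex, malnormal, fully elliptic hierarchy that ends in its peripheral subgroups. We give a short proof. A single estimate for gate projections shows that well separated convex subcomplexes and peripheral cores fit together into trees whose stabilizers are undistorted and malnormal. The splittings then come from the Mayer--Vietoris sequence.
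\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Cutting a compact special cube complex along its hyperplanes, one at a time, decomposes its fundamental group into trivial groups. Iterated decompositions of this kind are called \textbf{hierarchies}. They underlie Wise's theory of virtually special groups \cite{Wise} and Agol's solution of the Virtual Haken Conjecture \cite{Agol}.

For a relatively hyperbolic group, the hyperplanes usually cut through the peripheral subgroups, so this hierarchy does not survive Dehn filling. Agol, Groves and Manning \cite{AGM} found a virtual hierarchy that keeps the peripheral subgroups intact when the ambient group is hyperbolic, and they used it to reprove Wise's Malnormal Special Quotient Theorem. Einstein \cite[Theorem 1]{Einstein} removed the hyperbolicity assumption. The purpose of this paper is to give a simpler proof of his theorem:

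\begin{mainthm}
Suppose that $G$ is virtually compact special and is hyperbolic relative to $\mc P$. Then $G$ has a finite index normal subgroup $G_0$, with induced peripheral structure $\mc P_0$, that admits a quasiconvex, malnormal and fully $\mc P_0$--elliptic hierarchy terminating in $\mc P_0$.
\end{mainthm}

The terminology is recalled in Section~\ref{S:hierarchies}. The peripheral subgroups are arbitrary. Throughout, $\mc P$ is finite and nonempty, and a hyperbolic group without peripheral subgroups is given the structure $\mc P=\{\{1\}\}$. Einstein derives a relatively hyperbolic Malnormal Special Quotient Theorem from Theorem~1 by Dehn filling \cite[Section 8]{Einstein}; we do not revisit that deduction.

The proof in \cite{Einstein}, which is the only one we know of, establishes the three properties of the hierarchy separately. Quasiconvexity comes from a long case analysis of relatively thin CAT$(0)$ triangles. Full ellipticity uses a relative fellow traveling theorem for quasigeodesics. Malnormality needs a further finite cover, obtained from separability of full relatively quasiconvex subgroups and a theorem of Hruska and Wise \cite{HruskaWise}. Here one short induction, Lemma~\ref{L:key}, takes the place of this machinery. It shows that the edge groups are \emph{already malnormal} once the hyperplanes in each orbit are far apart, and full ellipticity is a special case of the same statement.

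Besides standard facts about cube complexes and trees, we quote two basic properties of relatively hyperbolic groups \cite{DS}, the existence of convex cores for peripheral subgroups \cite{SW}, and the separability of hyperplane stabilizers \cite{HW}. All of these are also inputs to \cite{Einstein}. No lemma proved in \cite{Einstein} is used.

Several ideas are borrowed. The hierarchy is essentially the double dot hierarchy of \cite[Section 5]{AGM}, which is built on a cover due to Wise, viewed in the universal cover. The strategy of first moving hyperplanes far apart is also that of \cite{AGM,Einstein}. Proposition~\ref{P:cores}(1) is a form of Wise's superconvexity \cite{Wise}, and arguments with flat rectangles and strips similar to ours appear in \cite{Genevois,Reyes}. Lemma~\ref{L:behrstock} is a version of Behrstock's inequality \cite{Behrstock}, known for peripheral cosets from \cite{Sisto}, and its use along a chain of subspaces is in the spirit of \cite{BBF}. Parts (1) and (2) of Theorem~\ref{T:combination} are counterparts of the combination theorems in \cite{MP}, \cite[Section 4]{AGM} and \cite[Section 5]{Einstein}.

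\subsection{Outline}
Section~\ref{S:geometry} chooses peripheral cores with bounded projections; it is the only section that uses relative hyperbolicity directly. Section~\ref{S:hierarchies} defines hierarchies. Section~\ref{S:combination} proves the combination lemma for sparse subcomplexes. Section~\ref{S:special} uses specialness to produce sparse subcomplexes, and Section~\ref{S:main} assembles them into a proof of Theorem~1.

\section{The Geometry of Peripheral Cores}\label{S:geometry}

\subsection{Gates}
Let $\tX$ be a locally finite CAT$(0)$ cube complex. Points of $\tX$ are always vertices, $d$ is the path metric on the $1$--skeleton, and $\mc N_r$ denotes the closed $r$--neighborhood. Convex subcomplexes are nonempty by convention. They are contractible, and nonempty intersections of them are convex. The geodesics from $x$ to $y$ span a finite convex subcomplex, the \textbf{interval} $I(x,y)$.

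A convex subcomplex $C$ has a unique point $\pi_C(x)$ nearest to $x$, called the \textbf{gate} of $x$. The following facts about convex subcomplexes $C,D$ are standard; see \cite[Section 2]{Genevois} for the first three and \cite[Lemma 3.23]{FFH} for the last.
\begin{enumerate}
\item[(G1)] For every $c\in C$ we have $\pi_C(x)\in I(x,c)$.
\item[(G2)] If $C$ meets $D$, then $\pi_C(D)=C\cap D$. If $C\subseteq D$, then $\pi_C\circ\pi_D=\pi_C$.
\item[(G3)] Exactly $d(x,C)$ hyperplanes separate $x$ from $C$. Consequently $d(w,C)\le d(x,C)+d(y,C)$ for all $w\in I(x,y)$.
\item[(G4)] (Bridge lemma.) If $p,q\in\pi_C(D)$, there is an isometrically embedded square grid $[0,d(p,q)]\times[0,d(C,D)]$ whose bottom corners are $p,q$ and whose top lies in $D$.
\end{enumerate}

\subsection{Cores with Bounded Projections}

\begin{hypotheses}\label{H:base}
The pair $(G,\mc P)$ is relatively hyperbolic, and $G$ acts freely and cocompactly on a CAT$(0)$ cube complex $\tX$ with base point $x_0$.
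\end{hypotheses}

In particular $G$ is torsion-free, so no nontrivial element preserves a nonempty bounded set. The \textbf{peripheral cosets} are the elements of $\bigsqcup_{P\in\mc P}G/P$. We quote three facts.

\begin{theorem}[Dru\c{t}u--Sapir, Sageev--Wise]\label{T:quoted}
Under Hypotheses~\ref{H:base}:
\begin{enumerate}
\item \cite[Theorem 4.1]{DS} For each $r$, the diameter of $\mc N_r(gPx_0)\cap\mc N_r(g'P'x_0)$ is bounded uniformly over all pairs of distinct peripheral cosets.
\item \cite[Theorem 4.1]{SW} For all $\lambda,\epsilon$ there is a $\xi$ with the following property. If $c_0,c_1,c_2$ are the sides of a $(\lambda,\epsilon)$--quasigeodesic triangle in a fixed Cayley graph of $G$, then either some point is within $\xi$ of all three sides, or there are a peripheral coset $gP$ and subpaths $c_i'\subseteq c_i\cap\mc N_\xi(gP)$ such that $c_i'$ ends within $\xi$ of the start of $c_{i+1}'$, with indices mod $3$.
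\item \cite[Theorem 1.1]{SW} For each $P\in\mc P$, every finite subset of $\tX$ lies in a $P$--invariant, $P$--cocompact convex subcomplex.
\end{enumerate}
\end{theorem}

The orbit map $G\to\tX$ is a quasi-isometry, and every element of $G$ lies in a peripheral coset. So both alternatives in (2) have the following consequence, for a suitable constant $\delta$:
\begin{enumerate}
\item[$(\ast)$] \emph{For each geodesic triangle in $\tX$ there is a peripheral coset $gP$ such that any two of the three sides pass within $\delta$ of a common point of $gPx_0$.}
\end{enumerate}

\begin{proposition}\label{P:cores}
Under Hypotheses~\ref{H:base}, there are $K\ge0$ and $P$--invariant, $P$--cocompact convex subcomplexes $Z_P$, for $P\in\mc P$, whose translates $gZ_P$, called \textbf{cores}, cover the vertices of $\tX$ and satisfy:
\begin{enumerate}
\item If $Z$ is a core, and $C$ is either another core or a convex subcomplex disjoint from $Z$, then $\diam\pi_Z(C)\le K$.
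\item If $C,D$ are convex subcomplexes with $d(C,D)>K$ and $\diam\pi_C(D)>K$, then some core meets both $C$ and $D$.
\end{enumerate}
\end{proposition}

Cores are indexed by peripheral cosets, and cores with different indices count as different. Thus the stabilizer of the core $gZ_P$ is $gPg^{-1}$.

\begin{proof}
By Theorem~\ref{T:quoted}(3), choose $P$--invariant, $P$--cocompact convex subcomplexes
\[U_P\supseteq\mc N_{3\delta}(Px_0)\qquad\text{and}\qquad Z_P\supseteq\mc N_{2\delta}(U_P),\]
with $Z_P$ meeting every $G$--orbit of vertices. For $Z=gZ_P$, write $U_Z=gU_P$. By cocompactness there is an $s$ with $Z\subseteq\mc N_s(U_Z)$ for all $Z$. By cocompactness and Theorem~\ref{T:quoted}(1), there is an $M\ge2\delta$ with $\diam(Z\cap Z')\le M$ for all distinct cores $Z,Z'$. Set $K=M+2s$.

\textbf{Claim: if $C,D$ are convex, $p,q\in\pi_C(D)$, and both $d(C,D)$ and $d(p,q)$ exceed $2\delta$, then some core contains $p,q$ and meets $D$.}

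Take the grid from (G4), and let $r\in D$ be the corner above $q$. The boundary of the grid is a geodesic triangle with vertices $p,q,r$, whose side from $r$ to $p$ runs through the fourth corner. Both dimensions of the grid exceed $2\delta$. So if two points on different sides of the triangle are within $2\delta$ of each other, they are within $2\delta$ of the vertex shared by those sides. By $(\ast)$, the points $p,q,r$ all lie in some $\mc N_{3\delta}(gPx_0)\subseteq gZ_P$. This proves the claim, and (2) follows.

For (1), if $C$ is another core that meets $Z$, then $\pi_Z(C)=Z\cap C$ has diameter at most $M$. Otherwise $C\cap Z=\emptyset$, so $d(U_Z,C)>2\delta$. If $p,q\in\pi_{U_Z}(C)$ and $d(p,q)>M$, the claim gives a core that contains $p,q$ and meets $C$. By the choice of $M$ that core is $Z$, a contradiction. Hence $\diam\pi_{U_Z}(C)\le M$. By (G2), $d(\pi_Z(x),\pi_{U_Z}(x))\le s$ for every $x$, so $\diam\pi_Z(C)\le K$.
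\end{proof}

\begin{lemma}\label{L:behrstock}
Let $Z,Z'$ be distinct cores. If $\pi_{Z'}(x)\notin\pi_{Z'}(Z)$, then $d(\pi_Z(x),\pi_Z(Z'))\le K$.
\end{lemma}

\begin{proof}
Let $z=\pi_{Z'}(x)$. Every point of $I(x,z)$ has gate $z$ in $Z'$, so $I(x,z)$ is disjoint from $Z$. By Proposition~\ref{P:cores}(1), $d(\pi_Z(x),\pi_Z(z))\le K$.
\end{proof}

\section{Splittings and Hierarchies}\label{S:hierarchies}

A \textbf{splitting} of a group is a decomposition as a finite graph of groups with injective edge maps. By Bass--Serre theory \cite{Serre}, an action on a tree with finite quotient and no inversions gives a splitting whose vertex and edge groups are vertex and edge stabilizers.

If $G_0\lhd G$ has finite index, the \textbf{induced peripheral structure} $\mc P_0$ contains, for each $P\in\mc P$, one representative of each $G_0$--conjugacy class of subgroups $G_0\cap gPg^{-1}$ with $g\in G$. If $(G,\mc P)$ is relatively hyperbolic, then so is $(G_0,\mc P_0)$; see \cite[Notation 2.9]{AGM}. The next definition follows \cite[Section 3]{Einstein}, where injectivity of the edge maps is called faithfulness.

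\begin{definition}
A \textbf{hierarchy of length $0$} for a group is the group itself. A \textbf{hierarchy of length $n$} is a splitting together with a hierarchy of length $n-1$ for each vertex group. The groups left at the last stage are \textbf{terminal}. A hierarchy for $G_0$ is:
\begin{enumerate}
\item \textbf{quasiconvex} if every edge group, at every level, is finitely generated and quasi-isometrically embedded in $G_0$;
\item \textbf{malnormal} if every edge group $E$, at every level, satisfies $E\cap gEg^{-1}=\{1\}$ for all $g\in G_0\setminus E$;
\item \textbf{fully $\mc P_0$--elliptic} if each conjugate $Q$ of a member of $\mc P_0$ has two properties: whenever $Q$ lies in a nonterminal group $H$ of the hierarchy, it is conjugate in $H$ into a vertex group of the splitting of $H$; and whenever $Q$ has infinite intersection with an edge group $E$, it lies in $E$.
\end{enumerate}
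It \textbf{terminates in $\mc P_0$} if every terminal group is conjugate to a member of $\mc P_0$.
\end{definition}

\section{A Malnormal Combination Lemma}\label{S:combination}

Throughout this section, assume Hypotheses~\ref{H:base}, and fix the cores and the constant $K$ from Proposition~\ref{P:cores}.

\subsection{Sparse Subcomplexes}

\begin{definition}
A subcomplex $A\subseteq\tX$ is \textbf{sparse} if its components, called \textbf{pieces}, are convex and are pairwise at distance greater than $17K$. Its \textbf{incidence graph} $\Gamma(A)$ is the bipartite graph with one vertex for each piece and one for each core, in which a piece and a core are adjacent if they intersect.
\end{definition}

Every core is a vertex of $\Gamma(A)$, even if it misses $A$. The intersection of two sparse subcomplexes is sparse, since its pieces are the nonempty intersections of their pieces.

Call a path in $\Gamma(A)$ \textbf{chordless} if its vertices are distinct and only consecutive ones are adjacent. The following estimate is the main step of the paper.

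\begin{lemma}\label{L:key}
Let $A$ be sparse, let $V_0,\dots,V_m$ be a path in $\Gamma(A)$, and let $x\in V_0$ and $y\in V_m$.
\begin{enumerate}
\item If the path is chordless, $m\ge1$ and $V_m$ is a core, then $d(\pi_{V_m}(x),V_{m-1})\le5K$.
\item If a core $Z$ is neither equal nor adjacent to any $V_j$, then $d(\pi_Z(x),\pi_Z(y))\le5K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove both statements together by induction on $m$.

(1) By (G2), $\pi_{V_m}$ maps $V_{m-1}$ into itself, which settles the case $m=1$. If $m\ge2$, pick $x'\in V_{m-2}\cap V_{m-1}$. Statement (2) for the path $V_0,\dots,V_{m-2}$ and the core $V_m$ puts $\pi_{V_m}(x)$ within $5K$ of $\pi_{V_m}(x')\in V_{m-1}$.

(2) We may assume that the path is chordless, because otherwise it can be shortened. The sets $S_j=\pi_Z(V_j)$ have diameter at most $K$ by Proposition~\ref{P:cores}(1), and consecutive ones intersect.

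Suppose that $V_j$ is a core with $0<j<m$. By (1), the gates of $x$ and $y$ in $V_j$ lie within $5K$ of the distinct pieces $V_{j-1}$ and $V_{j+1}$ respectively. These gates are therefore more than $7K$ apart, and they cannot both lie in $\pi_{V_j}(Z)$. Lemma~\ref{L:behrstock} gives
\begin{equation}\label{E:either}
d(\pi_Z(x),S_j)\le K\qquad\text{or}\qquad d(\pi_Z(y),S_j)\le K.
\end{equation}
Since $\pi_Z(x)\in S_0$, there is a largest index $i$ with $d(\pi_Z(x),S_i)\le K$. Then $d(\pi_Z(y),S_j)\le K$ for some $j$ with $i\le j\le i+2$. Indeed, if $i\ge m-2$ we take $j=m$, and otherwise we apply \eqref{E:either} to whichever of $V_{i+1},V_{i+2}$ is a core. As $S_i\cup\dots\cup S_j$ has diameter at most $3K$, we conclude that $d(\pi_Z(x),\pi_Z(y))\le K+3K+K$.
\end{proof}

\subsection{Components of the Incidence Graph}
Let $G_0\le G$ have finite index. From now on, $\Stab$ denotes the stabilizer in $G_0$.

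\begin{theorem}\label{T:combination}
Let $A$ be a $G_0$--invariant sparse subcomplex. Then $G_0\backslash\Gamma(A)$ is finite, and for every component $Y$ of $\Gamma(A)$:
\begin{enumerate}
\item $Y$ is a tree,
\item $\Stab(Y)$ is finitely generated and quasi-isometrically embedded in $G_0$, and
\item $\Stab(Y)\cap\Stab(Y')=\{1\}$ for every other component $Y'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $|Y|\subseteq\tX$ be the union of the pieces and cores in $Y$. There are finitely many $G_0$--orbits of pairs $(V,x)$ with $V$ a vertex of $\Gamma(A)$ and $x\in V$, because the pieces are disjoint and the cores are cocompact. It follows that $G_0\backslash\Gamma(A)$ is finite, that each point lies in finitely many cores, and that $\Stab(Y)$ acts cocompactly on $|Y|$.

\medskip
(1) Suppose that $Z,V_0,\dots,V_m,Z$ is a shortest cycle. Then $V_0$ and $V_m$ are distinct pieces, and none of $V_1,\dots,V_{m-1}$ is equal or adjacent to $Z$. Pick $x\in V_0\cap V_1$ and $y\in V_{m-1}\cap V_m$. By (G2), $\pi_Z(x)\in V_0$ and $\pi_Z(y)\in V_m$. Lemma~\ref{L:key}(2) now gives $d(V_0,V_m)\le5K$, contradicting sparseness.

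\medskip
(2) Fix a point $x$ in a piece of $Y$, or in $|Y|$ if $Y$ is a single core. Let $h\in\Stab(Y)$ and $y=hx$. We first find a geodesic from $x$ to $y$ in $\mc N_{10K}(|Y|)$. If $Y$ is a single core, any geodesic will do. Otherwise, let $C_0,Z_1,C_1,\dots,Z_k,C_k$ be the embedded path in $Y$ from the piece containing $x$ to the piece containing $y$. Set $b_0=x$, $a_{k+1}=y$ and
\[a_i=\pi_{Z_i}(x),\qquad b_i=\pi_{Z_i}(a_{i+1})\qquad(1\le i\le k).\]
By Lemma~\ref{L:key}(1), both $b_i$ and $a_{i+1}$ lie within $5K$ of $C_i$ for $0\le i\le k$. Hence $d(a_i,b_i)>7K$ for $1\le i\le k$. These two points are the gates of $x$ and $a_{i+1}$ in $Z_i$, so $I(x,a_{i+1})$ meets $Z_i$ by Proposition~\ref{P:cores}(1). Now (G1) gives $a_i\in I(x,a_{i+1})$ and $b_i\in I(a_i,a_{i+1})$, that is,
\[d(x,a_{i+1})=d(x,a_i)+d(a_i,b_i)+d(b_i,a_{i+1}).\]
Thus some geodesic passes through $x,a_1,b_1,\dots,a_k,b_k,y$ in this order. From $a_i$ to $b_i$ it lies in $Z_i$, and from $b_i$ to $a_{i+1}$ it lies in $\mc N_{10K}(C_i)$ by (G3).

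By cocompactness, the vertices of this geodesic lie within some distance $L$, independent of $h$, of the orbit $\Stab(Y)x$. Replacing them by nearby orbit points expresses $h$ as a product of at most $d(x,hx)$ elements of the finite set $\{g\in\Stab(Y):d(x,gx)\le2L+1\}$. This proves (2).

\medskip
(3) Suppose that $h\ne1$ preserves both $Y$ and $Y'$. By Lemma~\ref{L:key}(2),
\begin{equation}\label{E:other}
\diam\pi_Z(|Y'|)\le5K\qquad\text{for every core $Z$ in $Y$.}
\end{equation}
Since $h$ acts on the trees $Y$ and $Y'$ without inversions, in each of them it fixes a core, has an axis, or fixes a piece. Up to exchanging $Y$ and $Y'$, there are three cases.

\textbf{Case 1: $h$ fixes a core $Z$ in $Y$.} Then $h$ preserves the nonempty bounded set $\pi_Z(|Y'|)$, which is impossible.

\textbf{Case 2: $h$ has an axis in $Y$.} Let $Z$ be a core on the axis, and let $C^+$ and $C^-$ be the next and previous vertices of the axis. Pick $x\in Z$ and $x'\in|Y'|$. For $k\ge1$, Lemma~\ref{L:key}(1) puts $\pi_Z(h^{\pm k}x)$ within $5K$ of $C^\pm$. Only finitely many cores meet $I(x,x')$, so $Z$ is disjoint from $h^{\pm k}I(x,x')$ when $k$ is large. Proposition~\ref{P:cores}(1) then puts $\pi_Z(h^{\pm k}x')$ within $6K$ of $C^\pm$. By \eqref{E:other}, $d(C^+,C^-)\le6K+5K+6K$, contradicting sparseness.

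\textbf{Case 3: $h$ fixes a piece $C$ in $Y$ and a piece $C'$ in $Y'$.} The set $\pi_C(C')$ is $h$--invariant, hence unbounded, and $d(C,C')>K$. By Proposition~\ref{P:cores}(2) some core meets both $C$ and $C'$, contradicting $Y\ne Y'$.
\end{proof}

\section{Sparse Subcomplexes from Special Cube Complexes}\label{S:special}

\begin{hypotheses}\label{H:special}
The pair $(G,\mc P)$ is relatively hyperbolic, $G=\pi_1X$ for a compact special cube complex $X$, and $\tX$ is the cubical subdivision of the universal cover of $X$. The cores in $\tX$ and the constant $K$ are given by Proposition~\ref{P:cores}.
\end{hypotheses}

The hyperplanes of the universal cover before subdivision will be called \textbf{walls}. Each wall, and each of the two closed half-spaces that it bounds, is a convex subcomplex of $\tX$. Specialness is needed for one fact only: the stabilizer in $G$ of a wall is \textbf{separable}, meaning that it is an intersection of finite index subgroups \cite[Corollary 7.9]{HW}.

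\begin{proposition}\label{P:sparse}
Under Hypotheses~\ref{H:special}, there are a finite index subgroup $G_1\le G$ and $G_1$--invariant sparse subcomplexes $B_1^\pm,\dots,B_n^\pm$ such that:
\begin{enumerate}
\item $B_i^+\cup B_i^-=\tX$ for each $i$, and
\item for every choice of signs, the pieces of $B_1^{\epsilon_1}\cap\dots\cap B_n^{\epsilon_n}$ are bounded.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a wall, with stabilizer $H$ in $G$. Since $H$ acts cocompactly on $W$, the set $\{g\in G:d(W,gW)\le17K\}$ equals $HFH$ for a finite set $F$. By separability, some finite index subgroup $G_W\ge H$ is disjoint from $F\setminus H$. Every $g\in G_W$ then satisfies $gW=W$ or $d(W,gW)>17K$. Choose a finite index normal subgroup $N\lhd G$ that lies in $G_W$ for one wall $W$ from each $G$--orbit, and let $\mc W_1,\dots,\mc W_n$ be the $N$--orbits of walls. By normality, distinct walls in the same $\mc W_i$ are more than $17K$ apart.

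Cut $\tX$ along the disjoint walls of $\mc W_i$, and call the closures of the resulting components \textbf{chambers}. A chamber is an intersection of closed half-spaces, so it is convex. The chambers are the vertices of a tree with edge set $\mc W_i$. Label the vertices of this tree alternately by $+$ and $-$, and let $B_i^\pm$ be the union of the chambers labeled $\pm$. A path between distinct chambers with the same label meets two distinct walls of $\mc W_i$, so $B_i^\pm$ is sparse. The subgroup $G_1\le N$ that preserves all $n$ labelings has index at most $2^n$ in $N$, and (1) holds.

For (2), two points $x,y$ of a piece lie in a common closed half-space of every wall. Each wall $W$ gives rise to two hyperplanes of the subdivision. At most one of them separates $x$ from $y$, and it can do so only if $x$ or $y$ lies on $W$. A point lies on at most $\dim X$ walls, so $d(x,y)\le2\dim X$.
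\end{proof}

\section{Construction of the Hierarchy}\label{S:main}

\subsection{Splitting the Stabilizer of a Component}
We continue with the notation of Section~\ref{S:combination}.

\begin{lemma}\label{L:split}
Let $A=A^+\cup A^-$, where $A,A^+,A^-$ are $G_0$--invariant and sparse, and let $Y$ be a component of $\Gamma(A)$. Then $\Stab(Y)$ acts on a tree, with finite quotient and no inversions, so that:
\begin{enumerate}
\item each vertex stabilizer is $\Stab(Y')$ for a component $Y'$ of $\Gamma(A^+)$ or $\Gamma(A^-)$,
\item each edge stabilizer is $\Stab(Y')$ for a component $Y'$ of $\Gamma(A^+\cap A^-)$, and
\item $\Stab(Z)$ fixes a vertex for each core $Z$ in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A^0=A^+\cap A^-$. For $B\in\{A,A^+,A^-,A^0\}$, form $\widehat B$ from $B$ by attaching, for each core $Z$, a cone on $B\cap Z$ with apex $v_Z$. The cone on the empty set is just $v_Z$. Then $\widehat B$ is a graph of spaces over $\Gamma(B)$. Its vertex spaces are the pieces and the apexes, and its edge spaces are the nonempty intersections of a piece with a core. All of these are contractible, so $\widehat B$ is homotopy equivalent to $\Gamma(B)$, and their components correspond $G_0$--equivariantly. In particular $H_1(\widehat A)=0$ by Theorem~\ref{T:combination}(1).

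The complex $\widehat A$ is the union of the subcomplexes $\widehat{A^+}$ and $\widehat{A^-}$, which intersect in $\widehat{A^0}$. The Mayer--Vietoris sequence therefore ends with
\[0\longrightarrow H_0(\widehat{A^0})\xrightarrow{\ \partial\ }H_0(\widehat{A^+})\oplus H_0(\widehat{A^-})\longrightarrow H_0(\widehat A)\longrightarrow0.\]
Let $T$ be the graph with vertex set $\pi_0(\widehat{A^+})\sqcup\pi_0(\widehat{A^-})$ and edge set $\pi_0(\widehat{A^0})$, where an edge joins the two components that contain it. The cellular boundary map of $T$ is $\partial$. Hence $T$ is a forest, and its components correspond to those of $\widehat A$.

The group $G_0$ acts on $T$ without inversions, and the quotient is finite by Theorem~\ref{T:combination}. The component $T_Y$ of $T$ corresponding to $Y$ has stabilizer $\Stab(Y)$. An element of $G_0$ that carries one vertex or edge of $T_Y$ to another preserves $T_Y$. So $\Stab(Y)\backslash T_Y$ is finite, and (1) and (2) hold. For (3), $\Stab(Z)$ fixes the component of $\widehat{A^+}$ containing $v_Z$.
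\end{proof}

\subsection{A Malnormal Quasiconvex Fully Elliptic Hierarchy}
We can now prove the main theorem.

\begin{mainthm}
Suppose that $G$ is virtually compact special and is hyperbolic relative to $\mc P$. Then $G$ has a finite index normal subgroup $G_0$, with induced peripheral structure $\mc P_0$, that admits a quasiconvex, malnormal and fully $\mc P_0$--elliptic hierarchy terminating in $\mc P_0$.
\end{mainthm}

\begin{proof}
Finite covers of special cube complexes are special, so some finite index normal subgroup $G'\lhd G$, with its induced peripheral structure, satisfies Hypotheses~\ref{H:special}. Apply Proposition~\ref{P:sparse} to $G'$, and let $G_0$ be a finite index normal subgroup of $G$ contained in $G_1$. The $G_0$--stabilizers of cores are exactly the groups $G_0\cap gPg^{-1}$ with $g\in G$ and $P\in\mc P$, that is, the $G_0$--conjugates of members of $\mc P_0$.

\textbf{The first $n$ levels.} Say that a subgroup has \textbf{depth $i$} if it equals $\Stab(Y)$ for a component $Y$ of $\Gamma(A)$, where
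\[A=B_1^{\epsilon_1}\cap\dots\cap B_i^{\epsilon_i}\]
for some choice of signs. For $i=0$ this means $A=\tX$. The graph $\Gamma(\tX)$ is connected, so $G_0$ has depth $0$. If $i<n$, apply Lemma~\ref{L:split} with $A^\pm=A\cap B_{i+1}^\pm$. It splits each group of depth $i$ with vertex groups of depth $i+1$.

\textbf{The last level.} If $\Stab(Y)$ has depth $n$, then the pieces in the tree $Y$ are bounded, so $\Stab(Y)$ permutes them freely. Each piece is adjacent to a core, because the cores cover the vertices of $\tX$. Choose one edge at each piece, equivariantly, and collapse the chosen edges. The result is a tree with one vertex for each core in $Y$, on which $\Stab(Y)$ acts with finite quotient. Its edge stabilizers are trivial, and its vertex stabilizers are stabilizers of cores. This completes a hierarchy of length $n+1$ for $G_0$ that terminates in $\mc P_0$.

\textbf{The three properties.} Every nonterminal group and every nontrivial edge group of the hierarchy has the form $H=\Stab(Y)$, where $Y$ is a component of $\Gamma(A)$ for some $G_0$--invariant sparse $A$. The hierarchy is therefore quasiconvex by Theorem~\ref{T:combination}(2). If $g\in G_0\setminus H$, then $gY\ne Y$, so Theorem~\ref{T:combination}(3) gives $H\cap gHg^{-1}=\{1\}$. Thus the hierarchy is malnormal.

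Finally, let $Q=\Stab(Z)$ for a core $Z$, and suppose that $Q\cap H\ne\{1\}$. The group $Q$ preserves the component of $\Gamma(A)$ containing $Z$, so this component is $Y$ by Theorem~\ref{T:combination}(3). Hence $Q\le H$. If $H$ is a nonterminal group, then $Q$ also fixes a vertex of the tree used to split $H$, by Lemma~\ref{L:split}(3) or by the construction of the last level. So the hierarchy is fully $\mc P_0$--elliptic.
\end{proof}

\end{document}
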